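\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bq}{\mathbf q}
\newcommand{\by}{\mathbf y}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thBDV}{Theorem BDV}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thKM}{Theorem KM}
\newtheorem*{problem}{Problem}

\begin{document}

\title[The Duffin--Schaeffer problem for algebraic numbers]
{The Duffin--Schaeffer problem for algebraic numbers and Hausdorff measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

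\begin{abstract}
Let $K_n(\psi)$ be the set of real numbers that are $\psi$--approximable by
algebraic numbers of degree at most $n$, where $n\ge2$. For decreasing $\psi$,
its $s$--dimensional Hausdorff measure is known to be zero or infinite
according as $\sum H^n\psi(H)^s$ converges or diverges. We remove the
monotonicity hypothesis for every $\psi$ when $s<n/(n+1)$, and for every $s<1$
when $\psi(H)\ll H^{-\tau}$ with $\tau>n+1+1/(4n)$. The divergence statement
extends to dual approximation on all analytic non-degenerate manifolds. We also
obtain a zero--infinity law for polynomials with prime coefficients. In place of
ubiquity we use a separation theorem, with best possible exponents, for the
resonant points of a single height. It is proved by applying quantitative
non-divergence to a lattice of polynomial vectors of large degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: the basic example}
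The height $H(\alpha)$ of an algebraic number $\alpha$ is the largest absolute
value of a coefficient of its minimal polynomial over $\Z$. Write
$\mathbb A_n$ for the set of real algebraic numbers of degree at most $n$. For
a function $\psi:\N\to[0,\infty)$ put
\[
K_n(\psi):=\{x\in[0,1]:|x-\alpha|<\psi(H(\alpha))\text{ for i.m. }
\alpha\in\mathbb A_n\},
\]
where `i.m.' abbreviates `infinitely many'. Baker and Schmidt \cite{BS} proved
that this set has Hausdorff dimension $(n+1)/\tau$ when $\psi(H)=H^{-\tau}$ and
$\tau\ge n+1$. Beresnevich \cite{B99} determined its Lebesgue measure for every
decreasing $\psi$. Its Hausdorff measures were found by Bugeaud \cite{Bug}
under extra regularity hypotheses, and in general by Beresnevich, Dickinson and
Velani \cite[Theorem 4]{BDV}. For $s$--dimensional measure their result reads
as follows.

\begin{thBDV}
Let $0<s<1$ and let $\psi$ be decreasing. Then
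\begin{equation}\label{law}
\cH^s(K_n(\psi))=
\begin{cases}
0&\text{if }\ \sum_{H=1}^\infty H^n\psi(H)^s<\infty,\\[1ex]
\infty&\text{if }\ \sum_{H=1}^\infty H^n\psi(H)^s=\infty.
\end{cases}
\end{equation}
\end{thBDV}

For $n=1$ this is Jarn\'{\i}k's theorem. In that case it is conjectured in
\cite[\S1.1]{BDV} that monotonicity can be dropped once the factor $H$ is
replaced by Euler's function. This Duffin--Schaeffer conjecture for Hausdorff
measures is now a theorem. For $\cH^s$ it is due to Haynes, Pollington and
Velani \cite{HPV}, and in general it follows from the Mass Transference
Principle \cite{BV} and the work of Koukoulopoulos and Maynard \cite{KoM}. The
dimension for an arbitrary set of denominators had been computed much earlier
by Borosh and Fraenkel \cite{BF}.

For $n\ge2$ the number of points of $\mathbb A_n\cap[0,1]$ of height exactly
$H$ is comparable to $H^n$. So no arithmetic correction to the series is
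expected, and the Duffin--Schaeffer problem takes a simple form.

\begin{problem}
For $n\ge2$, does \eqref{law} hold without monotonicity?
\end{problem}

Only the divergence half is in question. For the related problem of small
values of polynomials, monotonicity was removed from the Lebesgue convergence
theorem by Beresnevich \cite{B05}, and this was extended to non-degenerate
curves by Budarina and Dickinson \cite{BD}. We know of no earlier divergence
theorem of this kind for $n\ge2$. We prove the following.

\begin{thA}
Let $n\ge2$ and $0<s<1$, and let $\psi:\N\to[0,\infty)$ be any function. Then
\eqref{law} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $s<n/(n+1)$;
\item[(ii)] $\psi(H)\ll H^{-\tau}$ for some $\tau>n+1+\frac1{4n}$.
\end{enumerate}
\end{thA}

This is not a complete solution of the Problem. The case in which
$s\ge n/(n+1)$ and $\psi$ decays slowly remains open, as does the analogue for
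Lebesgue measure. Case (ii) does, however, cover the Baker--Schmidt range
$\tau>n+1$ apart from an interval of length $1/(4n)$.

The proof of Theorem BDV rests on ubiquity, which is a property of all the
heights in a long block taken together. A non-monotonic $\psi$ may be supported
on a very thin set of heights, so we must understand the points of one height
$H$. There are about $H^n$ of these, and we need to know how they behave at the
scale $H^{-n-1}$. Their neighbourhoods at that scale have total length about
$H^{-1}$, so they could all lie in the exceptional set of the usual measure
estimates. The main work of this paper is to show that they do not.

\subsection{The general setup}
Fix $n\ge2$ and a compact interval $I$ of positive length. Let $\varphi_0=1$,
and let $\varphi_1,\dots,\varphi_n$ be real analytic on an open interval
containing $I$. For $\ba=(a_0,\dots,a_n)$ and $\bb=(b_1,\dots,b_{n-1})$ put
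\[
P_\ba:=a_0\varphi_0+\dots+a_n\varphi_n,\qquad
u_\bb:=b_1\varphi_1+\dots+b_{n-1}\varphi_{n-1}+\varphi_n .
\]
Fix a compact box $U\subset\R^{n-1}$ with non-empty interior. For $H\in\N$, let
$J(H)$ be the set of $\ba\in\Z^{n+1}$ such that
\[
a_n=H,\qquad \bb:=H^{-1}(a_1,\dots,a_{n-1})\in U,\qquad a_0\in-Hu_\bb(I).
\]
We call $H$ the \emph{height} of $\ba$. For $\ba\in J(H)$ we have $|\ba|\ll H$,
and $P_\ba=a_0+Hu_\bb$ has a zero $\alpha_\ba\in I$. This zero is unique under
condition (C1) below, and we call it a \emph{resonant point}.

Let $\cA\subset\N$ be infinite, and for each $H\in\cA$ let $S(H)$ be a set of
primitive vectors in $J(H)$. The $\limsup$ set to be studied is
\[
\Lambda(\psi):=\Big\{x\in I:|x-\alpha_\ba|<\psi(a_n)\text{ for i.m. }
\ba\in\textstyle\bigcup_{H\in\cA}S(H)\Big\}.
\]
The basic example corresponds to $\varphi_i(x)=x^i$.

\section{Conditions on the general setup}

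\subsection{The conditions on the curve}
The following are assumed for every $\bb\in U$.

\medskip
\noindent\textbf{(C1)} The derivative $u_\bb'$ does not vanish on $I$.

\medskip
\noindent\textbf{(C2)} The functions $\varphi_0,\dots,\varphi_{n-1}$ are
linearly independent over the field $\R(u_\bb)$ of rational functions of
$u_\bb$.

\medskip
In \S\ref{manifolds} we show that both can be arranged on any analytic
non-degenerate curve.

\subsection{Regular families}
Let $\sigma:\cA\to(0,\infty)$ satisfy $\log\sigma(H)/\log H\to0$. We say that
the family $S$ is \emph{regular with density $\sigma$} if there are constants
$c_1,c_2>0$ with the following two properties.

\medskip
\noindent\textbf{(R1)} For each interval $B\subset I$ and all $H\in\cA$ with
$H\ge H_0(B)$,
\[
\#\{\ba\in S(H):\alpha_\ba\in B\}\ge c_1\,\sigma(H)H^n|B| .
\]
\noindent\textbf{(R2)} For all $H\in\cA$ and each interval $B$ with
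$|B|\ge H^{-1/2}$,
\[
\#\{\ba\in S(H):\alpha_\ba\in B\}\le c_2\,\sigma(H)H^n|B| .
\]
These conditions concern only scales far larger than the gaps between resonant
points, and they are easy to verify.

\section{The statements of the main theorems}

The first theorem says that the resonant points of each single height behave,
with few exceptions, like typical points of the curve.

\begin{theorem}\label{T1}
Assume {\rm(C1)} and {\rm(C2)}. For every $\ve>0$ there is $\kappa>0$ such
that, for each $H\in\N$, all but $O(H^{n-\kappa})$ vectors $\ba\in J(H)$ have
the following property. If $\bq\in\Z^{n+1}$ and $0<|\bq|\le H^{1+\kappa}$, then
\begin{align}
|P_\bq(\alpha_\ba)|&\ge H^{-n-\ve}&&\text{if $\bq$ is not proportional to
$\ba$},\label{sep1}\\
|P_\bq(\alpha_\ba)|&\ge H^{1-n-\ve}&&\text{if $q_n=0$}.\label{sep2}
\end{align}
\end{theorem}

The second theorem is the zero--infinity law. Dimension functions and the
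measures $\cH^f$ are recalled in \S\ref{prelim}. Throughout, `decreasing' means
non-increasing.

\begin{theorem}\label{T2}
Assume {\rm(C1)} and {\rm(C2)}, and let $S$ be regular with density $\sigma$.
Let $0<s<1$, let $f$ be a dimension function such that $r^{-s}f(r)$ is
decreasing, and let $\psi:\N\to[0,\infty)$ be any function. Suppose that either
\begin{enumerate}
\item[(i)] $s<n/(n+1)$, or
\item[(ii)] $f(\psi(H))\ll H^{-\theta}$ for some $\theta>2n+1-n/s$.
\end{enumerate}
Then
\[
\cH^f(\Lambda(\psi))=
\begin{cases}
0&\text{if }\ \sum_{H\in\cA}\sigma(H)H^nf(\psi(H))<\infty,\\[1ex]
\infty&\text{if }\ \sum_{H\in\cA}\sigma(H)H^nf(\psi(H))=\infty.
\end{cases}
\]
\end{theorem}

\section{Remarks and a corollary to the main theorems}

Neither exponent in Theorem \ref{T1} can be improved. Indeed, the box principle
applied to the vectors with entries in $[0,H/2]$ gives $\bq\ne\mathbf 0$ with
$|\bq|\le H/2$ and $P_\bq(\alpha_\ba)\ll H^{-n}$. If $\ba$ is primitive, then
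$\bq$ is not proportional to it. The same argument with $q_n=0$ deals with
\eqref{sep2}.

In the basic example, \eqref{sep1} says that $\alpha_\ba$ is at distance
$\gg H^{-n-1-\ve}$ from every other point of $\mathbb A_n$ of height at most
$H$. Liouville's inequality gives only $H^{-2n}$. For a transcendental curve it
is not available at all.

Now take $f(r)=r^s$ and suppose that $\psi(H)\ll H^{-\tau}$. Condition (ii) of
Theorem \ref{T2} holds with $\theta=s\tau$ provided that $s\tau+n/s>2n+1$. The
left hand side is at least $2\sqrt{n\tau}$. So the condition holds for every
$s$ once $\tau>(2n+1)^2/(4n)$, and we obtain the following.

\begin{corollary}\label{cor}
Assume {\rm(C1)} and {\rm(C2)}, and let $S$ be regular with density $\sigma$.
Let $0<s<1$, and suppose that {\rm(i)} or {\rm(ii)} of Theorem A holds. Then
$\cH^s(\Lambda(\psi))$ is zero or infinite according as
$\sum_{H\in\cA}\sigma(H)H^n\psi(H)^s$ converges or diverges.
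\end{corollary}

The restrictions in Theorem \ref{T2} come from the scales between $H^{-n-1}$
and $H^{-n}$. Theorem \ref{T1} controls the two ends of this range. It does not
prevent points of different heights from clustering at the scales in between.

We add a word on the proof of Theorem \ref{T1}. We fix $a_1,\dots,a_n$ and look
for simultaneous rational approximations to the numbers
$\varphi_i(\alpha_\ba)$ whose numerators and denominators are polynomials in
$a_0$. The quality of such an approximation changes little when $a_0$ moves by
$1$. We may therefore treat $a_0$ as a real variable and apply the
non-divergence theorem of Kleinbock and Margulis \cite{KM}. The price is a
fixed power of $H$ in a determinant, which is harmless when the degree of the
polynomials is large. Specialising polynomial approximations of large degree is
a classical device from the Siegel--Pad\'e method; see \cite{Bom}. Its use on
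short intervals is related to the determinant method of Bombieri and Pila
\cite{BP}. The Cantor construction in \S\ref{cantor} follows the pattern of
\cite{BDV,BV}.

\section{Hausdorff measures and non-divergence}\label{prelim}

A \emph{dimension function} is a continuous, increasing function $f$ on
$[0,\infty)$ that vanishes only at $0$. For $E\subset\R$, the measure
$\cH^f(E)$ is the limit as $\rho\to0$ of $\inf\sum f(|B_i|)$, taken over all
countable covers of $E$ by intervals of length at most $\rho$. The following
fact is immediate from the definition.

\begin{lemma}[Mass Distribution Principle]\label{mdp}
Let $\mu$ be a probability measure supported on a compact set $K\subset\R$. If
$\mu(L)\le cf(|L|)$ for all sufficiently short intervals $L$, then
$\cH^f(K)\ge1/c$.
\end{lemma}

A continuous function $g$ is \emph{$(C,\gamma)$--good} on an interval $V$ if
\[
\big|\{x\in B:|g(x)|<\rho\sup\nolimits_B|g|\}\big|\le C\rho^\gamma|B|
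\]
for all intervals $B\subset V$ and all $\rho>0$. The maximum of the absolute
values of finitely many $(C,\gamma)$--good functions is $(C,\gamma)$--good. If
$|g_1|\asymp|g|$ and $g$ is good, then so is $g_1$, with a new constant $C$
that depends only on the old constants and the implied ones. The next lemma is
a special case of \cite[Proposition 3.4]{KM}.

\begin{lemma}\label{good}
Let $\mathcal V$ be a finite dimensional space of real analytic functions on an
open interval. Every point of the interval has a neighbourhood on which all
functions in $\mathcal V$ are $(C,\gamma)$--good, for some $C,\gamma>0$.
\end{lemma}

For a discrete subgroup $\Delta$ of a Euclidean space, $\|\Delta\|$ denotes its
covolume in its linear span. The following is \cite[Theorem 5.2]{KM}.

\begin{thKM}
Let $B$ be an interval, let $0<\rho\le1/D$, and let
$h:3^DB\to\mathrm{GL}_D(\R)$ be continuous. Suppose that for every non-zero
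subgroup $\Delta\subset\Z^D$ the function $\|h(x)\Delta\|$ is
$(C,\gamma)$--good on $3^DB$ and has supremum at least $\rho$ on $B$. Then for
$0<\lambda\le\rho$, the set of $x\in B$ for which $h(x)\Z^D$ contains a
non-zero vector shorter than $\lambda$ has measure
$\ll_{C,\gamma,D}(\lambda/\rho)^\gamma|B|$.
\end{thKM}

\section{Proof of Theorem \ref{T1}}

Fix an open interval $I^+\supset I$ such that the $\varphi_i$ are analytic and
(C1) holds on its compact closure. Then $|u_\bb'|\asymp1$ on $I^+$, uniformly
for $\bb\in U$. Let $0<\ve<1/(3n)$, put $\omega:=\ve/(8n)$, and fix an integer
$k$ so large that
\begin{equation}\label{k}
\frac{(n+1)^2+1}{\ve}+\frac{k+1}4<k-n .
\end{equation}
In this section, implied constants may depend on the curve and on $I$, $U$,
$\ve$ and $k$. We may assume that $H$ is large in terms of these.

\subsection{An algebraic lemma}
Let $E:=(\R^n)^{k+1}$. We regard a vector of $E$ as a sequence of $k+1$ blocks
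$(y_0,\dots,y_{n-1})$, and we call the coordinate $y_0$ of each block
\emph{leading}. Let $\Phi(x)$ be the automorphism of $E$ that acts on every
block by
\[
(y_0,y_1,\dots,y_{n-1})\mapsto
\big(y_0,\ y_1-\varphi_1(x)y_0,\ \dots,\ y_{n-1}-\varphi_{n-1}(x)y_0\big).
\]
We use the same symbol for its action on exterior powers. The standard
coordinates on $\bigwedge^\ell E$ are indexed by sets of $\ell$ coordinates of
$E$. We call one of them \emph{admissible} if at most $\ell/n$ members of its
index set are leading. For a polynomial $w(t)$ with values in
$\bigwedge^\ell E$, let $\|w\|$ be the largest norm of a coefficient.

\begin{lemma}\label{alg}
Let $B\subset I^+$ be a compact interval of positive length. There is $c>0$
with the following property. Let $\bb\in U$ and $1\le\ell\le\dim E$, and let
$w(t)$ be a polynomial of degree at most $k\ell$ all of whose values are
decomposable vectors of $\bigwedge^\ell E$. Then for some $x\in B$, some
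admissible coordinate of $\Phi(x)\,w(u_\bb(x))$ has absolute value at least
$c\|w\|$.
\end{lemma}

\begin{proof}
We count $0$ as decomposable, so that decomposability is a closed condition.
The pairs $(\bb,w)$ with $\|w\|=1$ then form a compact set. The maximum over
$x\in B$ and over admissible coordinates is a continuous function of the pair.
It therefore suffices to show, for each pair, that some admissible coordinate
is not identically zero in $x$.

Let $F:=\R(u_\bb)$, and let $F'\supset F$ be the field of fractions of the ring
of analytic functions on $I^+$. Since $u_\bb$ is not constant, $w(u_\bb)$ is
non-zero. It satisfies the Pl\"ucker relations, and so represents an
$\ell$--dimensional subspace $V$ of $(F^n)^{k+1}$. For $0\le j\le k$, let
$E_j\subset F^n$ consist of the $j$th blocks of those vectors of $V$ whose
earlier blocks vanish. Then $\sum_j\dim E_j=\ell$, so $E_j=F^n$ for at most
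$\ell/n$ values of $j$.

Let $Z\subset V\otimes_FF'$ be the subspace on which all non-leading
coordinates of $\Phi$ vanish. Every block of a vector of $Z$ is a multiple of
$(\varphi_0,\dots,\varphi_{n-1})$. By (C2), this vector lies in
$E_j\otimes_FF'$ only if $E_j=F^n$. Filtering $Z$ by the position of the first
non-zero block, we find that $\dim Z\le\ell/n$.

Hence the non-leading coordinates of $\Phi$ have rank at least $\ell-\ell/n$ on
$V\otimes_FF'$. As $\Phi$ is invertible, a maximal independent set of them can
be completed by at most $\ell/n$ leading coordinates to a system of $\ell$
independent linear forms on $V\otimes_FF'$. The corresponding coordinate of
$\Phi\,w(u_\bb)$ is admissible and non-zero.
\end{proof}

\subsection{Simultaneous approximation along a pencil}
Fix integers $a_1,\dots,a_{n-1}$ with $\bb:=H^{-1}(a_1,\dots,a_{n-1})\in U$.
Put
\[
\Omega:=-Hu_\bb(I),
\]
an interval of length $\asymp H$. Let $m\mapsto\xi(m)$ be the inverse of the
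map $x\mapsto-Hu_\bb(x)$ on $I^+$. For an integer $m\in\Omega$, the point
$\xi(m)$ is the resonant point of $(m,a_1,\dots,a_{n-1},H)$. By (C1), the
functions $g_i:=\varphi_i\circ\xi$ satisfy
\begin{equation}\label{der}
g_i^{(j)}(m)\ll H^{-j}\qquad(0\le j\le k+1).
\end{equation}

Let $M$ be either $1$ or $H$. The choice $M=H$ will give \eqref{sep1}, and the
choice $M=1$ will give \eqref{sep2}. For $m\in\Z$ put
\[
\Gamma_m:=\{\by\in\Z^n:my_0+a_1y_1+\dots+a_{n-1}y_{n-1}\equiv0\pmod M\}.
\]
Finally, set $\delta:=H^{-1-3\ve}$ and $Q:=M\delta^{1-n}$. Then
\begin{equation}\label{sizes}
Q\delta^{n-1}=M,\qquad \delta<Q\le H^{n+1},\qquad QH^{-n-2}\le\delta .
\end{equation}

\begin{proposition}\label{pencil}
There is $\kappa_1>0$, independent of $H$, $M$ and $\bb$, with the following
property. Suppose that for at least one integer $m_0\in\Omega$,
\begin{equation}\label{round}
|\by|\ge M^{1/n}H^{-\omega}\qquad\text{for all }
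\by\in\Gamma_{m_0}\setminus\{\mathbf 0\}.
\end{equation}
Then for all but $O(H^{1-\kappa_1})$ integers $m\in\Omega$, the lattice
$\Gamma_m$ contains $n$ linearly independent vectors $\by$ such that
\begin{equation}\label{sim}
y_0\ll QH^{2\ve},\qquad y_i-g_i(m)y_0\ll\delta H^{2\ve}\quad(1\le i\le n-1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a lattice of polynomials.} Let $\cY$ be the group of all
$Y=(Y_0,\dots,Y_{n-1})\in\Z[X]^n$ such that
\begin{gather*}
\deg Y_0\le k-n-1,\qquad\deg Y_i\le k\quad(1\le i\le n-1),\\
XY_0+a_1Y_1+\dots+a_{n-1}Y_{n-1}\in M\Z[X].
\end{gather*}
Its rank is $D:=n(k+1)-(n+1)$. It has index at most $M^{k+1}$ in the group
defined by the degree conditions alone. Moreover, $Y(m)\in\Gamma_m$ for all
$Y\in\cY$ and $m\in\Z$.

For $x\in I^+$ put $m:=-Hu_\bb(x)$, which need not be an integer. Write $[z^j]$
for the $j$th Taylor coefficient at $z=0$. Let $h(x)Y\in\R^D$ be the vector
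with coordinates
\begin{align*}
&Q^{-1}[z^j]\,Y_0(m+z)&&(0\le j\le k-n-1),\\
&\delta^{-1}[z^j]\,(Y_i-g_iY_0)(m+z)&&(1\le i\le n-1,\ 0\le j\le k).
\end{align*}
Apart from the scaling factors, this is a composition of unipotent linear maps
of the coefficients of $Y$. By \eqref{sizes},
\begin{equation}\label{covol}
\|h(x)\cY\|\le M^{k+1}Q^{-(k-n)}\delta^{-(n-1)(k+1)}=Q^{n+1}\le H^{(n+1)^2}.
\end{equation}
Note that the exponent does not depend on $k$.

\smallskip
\emph{Step 2: the covolumes are good functions.} Let $\Delta\subset\cY$ be a
subgroup with basis $Y^1,\dots,Y^\ell$. By the chain rule, each coordinate of
$u_\bb'(x)^{2k}h(x)Y$ is a real polynomial in the functions
$\varphi_i^{(j)}(x)$, $j\le k$, of degree bounded in terms of $k$. So the
coordinates of
\[
u_\bb'(x)^{2k\ell}\;h(x)Y^1\wedge\dots\wedge h(x)Y^\ell
\]
lie in a finite dimensional space of analytic functions that does not depend on
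$H$, $M$, $\bb$ or $\Delta$. Recall that $|u_\bb'|\asymp1$. By Lemma
\ref{good}, we can cover $I$ by finitely many fixed compact intervals $B$ with
$3^DB\subset I^+$, such that all the functions $\|h(x)\Delta\|$ are
$(C,\gamma)$--good on $3^DB$ with fixed $C$ and $\gamma$.

\smallskip
\emph{Step 3: a lower bound for the covolumes.} We claim that on each of these
intervals,
\begin{equation}\label{sup}
\sup_{x\in B}\|h(x)\Delta\|\gg H^{-\omega\ell}.
\end{equation}
Let $\Theta(m)Y\in E$ be the vector whose $j$th block is $[z^j]\,Y(m+z)$, and
put
\[
w(t):=\Theta(-Ht)Y^1\wedge\dots\wedge\Theta(-Ht)Y^\ell .
\]
This is a polynomial of degree at most $k\ell$ with decomposable values.

Let $Y\in\cY$ be non-zero. Substituting $X=m_0+z$ in the congruence that
defines $\cY$, we see that the first non-zero block of $\Theta(m_0)Y$ lies in
$\Gamma_{m_0}$. So by \eqref{round}, every non-zero vector of
$\Theta(m_0)\Delta$ has length at least $M^{1/n}H^{-\omega}$. Since $m_0/H$ is
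bounded, Minkowski's first theorem gives
\begin{equation}\label{w}
\|w\|\gg|w(-m_0/H)|\gg M^{\ell/n}H^{-\omega\ell}.
\end{equation}

Adjoin to $h(x)Y$ the coordinates $Q^{-1}[z^j]\,Y_0(m+z)$ with
$k-n\le j\le k$, all of which are zero. By \eqref{der}, we may then write
\[
h(x)=G\,\big(\Phi(x)+O(H^{-1})\big)\,\Theta(-Hu_\bb(x)),
\]
where $G$ multiplies the leading coordinates by $Q^{-1}$ and the others by
$\delta^{-1}$. Choose $x\in B$ and an admissible coordinate as in Lemma
\ref{alg}. The term $O(H^{-1})$ changes this coordinate of
$\Phi(x)w(u_\bb(x))$ by $O(\|w\|/H)$, so it remains $\gg\|w\|$ in absolute
value. The map $G$ then multiplies it by $Q^{-j}\delta^{-(\ell-j)}$ for some
$j\le\ell/n$. Since $Q>\delta$, this factor is at least
\[
(Q\delta^{n-1})^{-\ell/n}=M^{-\ell/n}.
\]
Together with \eqref{w}, this proves \eqref{sup}.

\smallskip
\emph{Step 4: most successive minima are small.} Call $x\in I$ \emph{typical}
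if $h(x)\cY$ has no non-zero vector shorter than $H^{-2\omega}$. By Steps 2 and
3, Theorem KM applies to $H^\omega h$, with a fixed $\rho$ and with
$\lambda=H^{-\omega}$. So the points of $I$ that are not typical have measure
$O(H^{-\omega\gamma})$.

Let $x$ be typical, and call $Y\in\cY$ \emph{short} if $|h(x)Y|\le H^\ve$. Let
$e$ be the codimension of the span of the short vectors in $\cY\otimes\R$.
Exactly $e$ successive minima of $h(x)\cY$ exceed $H^\ve$. Minkowski's second
theorem and \eqref{covol} give
\[
H^{\ve e-2\omega D}\ll H^{(n+1)^2}.
\]
Now $2\omega D\le\ve(k+1)/4$, so \eqref{k} shows that $e<k-n$.

Suppose that, for some real $m'$, the values $Y(m')$ of the short vectors fail
to span $\R^n$. Then a linear form $Y\mapsto\mathbf v\cdot Y(m')$ with
$\mathbf v\ne\mathbf 0$ vanishes on every short vector. Elements of
$\cY\otimes\R$ can take arbitrary values at any $k-n$ distinct points. Hence
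forms of this type attached to $e+1\le k-n$ distinct points are linearly
independent. It follows that there are at most $e$ such points $m'$.

\smallskip
\emph{Step 5: specialisation.} Put $R:=H^{\ve/(2k+1)}$. Let $x$ be typical, let
$m=-Hu_\bb(x)$, and let $Y$ be short. On $\Omega\cap[m-R,m+R]$, the polynomial
$Y_0$ and all its derivatives are $O(QH^\ve R^k)$.

Consider the $(k+1)$st derivative of $Y_i-g_iY_0$ on the same interval. The
polynomial $Y_i$ contributes nothing. Since $\deg Y_0\le k-n-1$, every non-zero
term in Leibniz's formula involves at least $n+2$ derivatives of $g_i$. By
\eqref{der} and \eqref{sizes}, this derivative is therefore
\[
O(QH^\ve R^kH^{-n-2})=O(\delta H^\ve R^k).
\]
The Taylor coefficients of $Y_i-g_iY_0$ at $m$ of order at most $k$ are
$O(\delta H^\ve)$. So Taylor's theorem gives
\[
Y_i-g_iY_0\ll\delta H^\ve R^{2k+1}=\delta H^{2\ve}
\qquad\text{on }\ \Omega\cap[m-R,m+R].
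\]
In view of Step 4, the conclusion of the proposition holds for all but at most
$k$ of the integers in this interval.

Finally, divide $\Omega$ into $O(H/R)$ intervals with lengths between $R/2$ and
$R$. An interval that contains $-Hu_\bb(x)$ for some typical $x$ has at most
$k$ exceptional integers. The remaining intervals have total length
$O(H^{1-\omega\gamma})$. So the number of exceptional integers is
$O(H/R+H^{1-\omega\gamma})$.
\end{proof}

\subsection{Completion of the proof}
Condition \eqref{round} is trivial when $M=1$. Let $M=H$. For a given non-zero
$\by\in\Z^n$, the number of $\ba\in J(H)$ with $\by\in\Gamma_{a_0}$ is
$O(H^{n-1}\gcd(\by))$. For $Z\ge2$ we have
\[
\sum_{0<|\by|<Z}\gcd(\by)\ll\sum_{d\le Z}d\,(Z/d)^n\ll Z^n\log Z .
\]
Taking $Z=H^{1/n-\omega}$, we see that \eqref{round} holds with $m_0=a_0$ for
all but $O(H^{n-n\omega}\log H)$ vectors $\ba\in J(H)$. Now sum Proposition
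\ref{pencil} over the $O(H^{n-1})$ choices of $a_1,\dots,a_{n-1}$. We obtain
$0<\kappa\le\ve/2$ such that, for all but $O(H^{n-\kappa})$ vectors
$\ba\in J(H)$, its conclusion holds at $m=a_0$ for both values of $M$. Fix such
a vector $\ba$, write $\alpha=\alpha_\ba$, and let $0<|\bq|\le H^{1+\kappa}$.

First take $M=H$. Extend each of the $n$ vectors $\by$ in \eqref{sim} by the
integer $y_n:=-(a_0y_0+\dots+a_{n-1}y_{n-1})/H$. The extended vectors span
$\ba^\perp$. Since $P_\ba(\alpha)=0$,
\[
y_n-\varphi_n(\alpha)y_0=-\sum_{i=1}^{n-1}\frac{a_i}H\,
\big(y_i-\varphi_i(\alpha)y_0\big)\ll\delta H^{2\ve}=H^{-1-\ve}.
\]
Consequently,
\begin{equation}\label{transfer}
\bq\cdot\by=y_0P_\bq(\alpha)+O(H^{-\ve/2}).
\end{equation}
If $|P_\bq(\alpha)|<Q^{-1}H^{-3\ve}=H^{-n-3n\ve}$, then the integer
$\bq\cdot\by$ vanishes for each of these vectors. Thus $\bq$ is proportional to
$\ba$.

Next take $M=1$ and suppose that $q_n=0$. Then \eqref{transfer} holds for $n$
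vectors $\by$ that span $\R^n$. As $\bq\ne\mathbf 0$, it follows that
$|P_\bq(\alpha)|\ge Q^{-1}H^{-3\ve}=H^{1-n-3n\ve}$. Since $\ve$ can be taken
arbitrarily small, Theorem \ref{T1} follows.\qed

\section{Proof of Theorem \ref{T2}}

\subsection{Preliminaries}
The hypothesis on $f$ implies that $f(r)/r$ is decreasing and tends to infinity
as $r\to0$. It also implies that $f(r)\ge f(1)r^s$ for $r\le1$. Write
\[
w(H):=f(\psi(H)),\qquad t(H):=\sigma(H)H^nw(H)\qquad(H\in\cA).
\]
By (R2), $\#S(H)\ll\sigma(H)H^n$. So if $\sum t(H)<\infty$, the intervals
$|x-\alpha_\ba|<\psi(a_n)$ with $a_n$ large form covers which show that
$\cH^f(\Lambda(\psi))=0$.

From now on, suppose that $\sum t(H)=\infty$. Then $\sum\min\{t(H),1\}$ also
diverges. After reducing $\psi$, we may therefore assume that $t(H)\le1$. This
gives $w(H)\le H^{-n+o(1)}$, and in particular $\psi(H)\to0$ along $\cA$. The
number $2n+1-n/s$ is always less than $n+1$, and in case (i) it is less than
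$n$. So in both cases there is $\theta$ such that, for all large $H\in\cA$,
\begin{equation}\label{theta}
w(H)\le H^{-\theta},\qquad\max\{0,\,2n+1-n/s\}<\theta<n+1 .
\end{equation}
Fix $\ve>0$ so small that
\[
s':=\min\Big\{1-4\ve,\ \frac{n-\ve}{2n+1-\theta}\Big\}>s .
\]

Let $S^*(H)$ be the set of $\ba\in S(H)$ that have the property in Theorem
\ref{T1} with $\ve/2$ in place of $\ve$. Let $\ba\in S^*(H)$ and
$\ba'\in S(H')$ be distinct, with $H'\le H$. These vectors are primitive and
have positive last entries, so they are not proportional. Also,
\[
P_{\ba'}(\alpha_\ba)=P_{\ba'-\ba}(\alpha_\ba)\ll H|\alpha_\ba-\alpha_{\ba'}| .
\]
For large $H$, it follows from \eqref{sep1} and \eqref{sep2} that
\begin{equation}\label{gaps}
|\alpha_\ba-\alpha_{\ba'}|\ge H^{-n-1-\ve},\qquad\text{and}\qquad
|\alpha_\ba-\alpha_{\ba'}|\ge H^{-n-\ve}\ \text{ if }H'=H .
\end{equation}

\subsection{The local construction}
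For $\ba\in S(H)$ with $\psi(H)>0$, let $B_\ba$ be the closed interval with
centre $\alpha_\ba$ and length $\psi(H)$. Put $c_3:=c_1/24$.

\begin{proposition}\label{local}
Let $B\subset I$ be a closed interval of positive length, and let $T_0\ge1$ and
$N\ge1$. There exist $T\ge T_0$ and a finite collection $\cK(B)$ of pairwise
disjoint intervals $B_\ba\subset B$, with $a_n\ge N$, such that
\begin{equation}\label{total}
\sum_{B'\in\cK(B)}f(|B'|)\ge c_3T|B| ,
\end{equation}
and such that every interval $L$ meeting at least two of them satisfies
\begin{equation}\label{part}
\sum_{B'\in\cK(B):\ B'\cap L\ne\emptyset}f(|B'|)\le2c_2T|L|+3f(|L|).
\end{equation}
\end{proposition}

\begin{proof}
We are free to enlarge $N$ in terms of $B$ and $T_0$. In particular, we assume
that \eqref{theta} and \eqref{gaps} hold, and that $\sigma(H)\ge H^{-\ve}$, for
$H\ge N$. Since $t(H)\le1$ and $\sum t(H)=\infty$, there is a finite set
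$\cA'\subset\cA\cap[N,\infty)$ on which $\psi>0$ and for which
\[
T:=\sum_{H\in\cA'}t(H)\in[T_0,T_0+1].
\]
Let $\cF$ be the set of $\ba\in\bigcup_{H\in\cA'}S^*(H)$ whose resonant points
lie in the middle half of $B$. Give $\ba$ the weight $w(a_n)$, and write
$w(\cG)$ for the total weight of a subset $\cG\subset\cF$. The exceptional set
in Theorem \ref{T1} has $o(\sigma(H)H^n)$ elements. So by (R1), for large $N$,
\begin{equation}\label{wF}
w(\cF)\ge\tfrac14c_1T|B| .
\end{equation}

We claim that if the resonant points of a non-empty set $\cG\subset\cF$ lie in
an interval of length $r$, then
\begin{equation}\label{claim}
w(\cG)\le\max_{\ba\in\cG}w(a_n)+c_2Tr+f(r).
\end{equation}
To prove this, remove from $\cG$ one vector of least height. By \eqref{gaps},
the height $H$ of each remaining vector satisfies $H^{-n-1-\ve}\le r$. There
are three ranges of heights to consider.

\smallskip
\noindent\emph{Case (a): $H^{-1/2}\le r$.} By (R2), these heights contribute at
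most $c_2Tr$.

\smallskip
\noindent\emph{Case (b): $H^{-n-\ve}\le r<H^{-1/2}$.} By \eqref{gaps}, there
are at most $2rH^{n+\ve}$ vectors of height $H$ in $\cG$. Their weight is at
most $2rH^{2\ve}t(H)\le2r^{1-4\ve}t(H)$. So these heights contribute at most
$2Tr^{1-4\ve}$.

\smallskip
\noindent\emph{Case (c): $H^{-n-1-\ve}\le r<H^{-n-\ve}$.} By \eqref{gaps},
there is at most one vector of each such height in $\cG$. Put
$X:=r^{-1/(2n+1-\theta)}$. Since $w(H)\le t(H)H^{-n+\ve}$, the heights $H>X$
contribute at most $TX^{-n+\ve}$.

Split the heights $H\le X$ into blocks $(Z/2,Z]$, where $Z=X,X/2,\dots$. If a
block contains a height in the present range, then $rZ^{n+1+\ve}\ge1$. By
\eqref{gaps}, the block then accounts for at most $2rZ^{n+1+\ve}$ vectors. By
\eqref{theta}, each has weight $O(Z^{-\theta})$. As $\theta<n+1$, the blocks
together contribute $O(rX^{n+1+\ve-\theta})$. The choice of $X$ gives
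\[
X^{-n+\ve}=rX^{n+1+\ve-\theta}=r^{(n-\ve)/(2n+1-\theta)} .
\]

\smallskip
Cases (b) and (c) are empty unless $r<N^{-1/2}$, and together they contribute
$O(Tr^{s'})$. Since $s'>s$ and $T\le T_0+1$, this is at most $f(r)$ when $N$ is
large. This proves \eqref{claim}.

We now select the intervals. Choose $\ba\in\cF$ for which $\rho:=\psi(a_n)$ is
largest. Put $B_\ba$ into $\cK(B)$, and delete from $\cF$ every $\ba'$ with
$|\alpha_{\ba'}-\alpha_\ba|<2\rho$, including $\ba$ itself. Repeat until
nothing is left. For large $N$, every value of $\rho$ that occurs satisfies
$\rho\le|B|/2$ and $4c_2T\rho\le f(\rho)$. So $B_\ba\subset B$, and by
\eqref{claim} the weight deleted at each step is at most
\[
f(\rho)+4c_2T\rho+f(4\rho)\le6f(\rho).
\]
Together with \eqref{wF}, this gives \eqref{total}.

By construction, the gap between two selected intervals is at least the length
of the longer one. Thus they are disjoint. If $L$ meets at least two of them,
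then each one that it meets has length at most $|L|$. The centres of these
intervals therefore lie in an interval of length $2|L|$. Now \eqref{part}
follows from \eqref{claim} and the inequality $f(2|L|)\le2f(|L|)$.
\end{proof}

\subsection{The Cantor set $\mathbf K_\eta$ and its measure}\label{cantor}
Fix $\eta\ge1$. Level $0$ of the construction is the interval $I$, with mass
$\mu(I):=1$. Let $B$ be an interval of level $j-1$. Apply Proposition
\ref{local} to $B$, with $N=j$ and with $T_0$ so large that
$c_3T_0|B|\ge\eta\,\mu(B)$. The members $B'$ of $\cK(B)$ are the intervals of
level $j$ inside $B$, and we give them the masses
\[
\mu(B'):=\frac{f(|B'|)}{\sum_{B''\in\cK(B)}f(|B''|)}\ \mu(B).
\]
By \eqref{total},
\begin{equation}\label{mass}
\mu(B')\le\frac{\mu(B)}{c_3T|B|}\,f(|B'|)\le\frac{f(|B'|)}\eta .
\end{equation}
Let $\mathbf K_\eta$ be the set of points that lie in an interval of every
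level. It is a compact subset of $\Lambda(\psi)$. The lengths of the intervals
tend to zero with the level, and the masses define a probability measure $\mu$
on $\mathbf K_\eta$.

Let $L$ be an interval so short that $|L|/|I|\le f(|L|)/\eta$. If $L$ meets at
most one interval of each level, then $\mu(L)=0$ by \eqref{mass}. Otherwise,
consider the first level at which $L$ meets two or more intervals. These all
belong to $\cK(B)$ for a single interval $B$ of the previous level. By
\eqref{part} and \eqref{mass},
\begin{equation}\label{last}
\mu(L)\le\frac{2c_2}{c_3}\,\frac{\mu(B)|L|}{|B|}+\frac{3f(|L|)}\eta .
\end{equation}
If $B$ is of level $0$, then $\mu(B)|L|/|B|\le f(|L|)/\eta$ by the choice of
$L$. The same inequality holds if $B$ is of higher level and $|L|\le|B|$, by
\eqref{mass} and because $f(r)/r$ is decreasing. In the remaining case
$|L|>|B|$, and we have directly that $\mu(L)\le\mu(B)\le f(|L|)/\eta$.

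In view of \eqref{last}, we conclude that $\mu(L)\ll f(|L|)/\eta$ in all cases,
with a constant independent of $\eta$. Lemma \ref{mdp} gives
$\cH^f(\Lambda(\psi))\gg\eta$. Letting $\eta\to\infty$ completes the proof of
Theorem \ref{T2}.\qed

\section{Applications}

We shall use the following observation twice.

\begin{lemma}\label{prim}
Assume {\rm(C1)}. Let $\cA=\N$, and let $S(H)$ consist of all primitive vectors
in $J(H)$. Then $S$ is regular with density $1$.
\end{lemma}

\begin{proof}
For fixed $a_1,\dots,a_{n-1}$, the resonant points are $\gg H^{-1}$ apart. This
gives (R2). For (R1), we may take $B\subset I$ to be closed and of positive
length. We have $\ba\in J(H)$ and $\alpha_\ba\in B$ exactly when $a_n=H$ and
$H^{-1}(a_0,\dots,a_{n-1})$ lies in
\[
\{(t,\bb):\bb\in U,\ -t\in u_\bb(B)\}.
\]
By (C1), this is a convex polytope of volume $\gg|B|$. The primitive points of
$\Z^n$ have density $1/\zeta(n)>0$ in its large dilates, and (R1) follows.
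\end{proof}

\subsection{Algebraic numbers}\label{algebraic}
Let $\varphi_i(x)=x^i$, $I=[\frac14,\frac12]$ and $U=[\frac18,\frac14]^{n-1}$.
On $I$ we have $u_\bb'>0$ and $0<u_\bb<1$. So (C1) holds, and for
$\ba\in J(H)$ the largest coefficient of $P_\ba$ in absolute value is $H$. To
check (C2), let $p_0,\dots,p_{n-1}$ be real polynomials. The non-zero terms of
$\sum_{i<n}p_i(u_\bb(x))\,x^i$ have distinct degrees modulo $n$, so they cannot
cancel.

If $P_\ba$ is reducible over $\mathbb Q$, then $\alpha_\ba$ is a zero of an
integer factor of degree less than $n$. By Gelfond's inequality, this factor
has coefficients $O(H)$, so \eqref{sep2} fails. By Theorem \ref{T1}, there are
only $O(H^{n-\kappa})$ such $\ba$. Hence, by Lemma \ref{prim}, the primitive
vectors $\ba\in J(H)$ with $P_\ba$ irreducible form a regular family of density
$1$. Their resonant points are distinct algebraic numbers with
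$H(\alpha_\ba)=a_n$. Thus $\Lambda(\psi)\subset K_n(\psi)$.

Theorem \ref{T2} now gives the divergence half of the following statement. The
convergence half holds because there are $O(H^n)$ points of $\mathbb A_n$ of
height $H$.

\begin{theorem}\label{T3}
Let $n\ge2$, and let $s$, $f$ and $\psi$ satisfy the hypotheses of Theorem
\ref{T2}. Then
\[
\cH^f(K_n(\psi))=
\begin{cases}
0&\text{if }\ \sum_{H=1}^\infty H^nf(\psi(H))<\infty,\\[1ex]
\infty&\text{if }\ \sum_{H=1}^\infty H^nf(\psi(H))=\infty.
\end{cases}
\]
\end{theorem}

Theorem A follows from this in the same way as Corollary \ref{cor}. Taking
$\psi(H)=H^{-\tau}$ on a set of heights and $\psi(H)=0$ elsewhere, we obtain a
Borosh--Fraenkel theorem for algebraic numbers.

\begin{corollary}
Let $n\ge2$ and $\tau>n+1+\frac1{4n}$. Let $\cA\subset\N$ be any infinite set,
and put $\nu:=\inf\{t:\sum_{H\in\cA}H^{-t}<\infty\}$. Then the set of
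$x\in[0,1]$ such that $|x-\alpha|<H(\alpha)^{-\tau}$ for infinitely many
$\alpha\in\mathbb A_n$ with $H(\alpha)\in\cA$ has Hausdorff dimension
$(n+\nu)/\tau$.
\end{corollary}

\subsection{Polynomials with prime coefficients}
Harman \cite{Har} proved Khintchine's theorem for fractions whose numerator and
denominator are both prime. The Hausdorff measure version is
\cite[Theorem 14]{BDV}. Simultaneous approximation with primes on certain
curves is studied in \cite{HJ,Jiang}. Here we treat polynomials of any degree.

Let $\mathcal P_n$ be the set of integer polynomials $P$ of degree $n$ all of
whose $n+1$ coefficients are prime in absolute value. Let $H(P)$ be the largest
of these primes. Let $K_n^{\mathcal P}(\psi)$ be the set of $x\in[0,1]$ that
lie at distance less than $\psi(H(P))$ from a real zero of $P$ for infinitely
many $P\in\mathcal P_n$.

\begin{theorem}\label{T4}
Let $n\ge2$ and let $\psi$ be decreasing. Let $f$ be a dimension function such
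that $r^{-s}f(r)$ is decreasing for some $0<s<1$. Then
\[
\cH^f(K_n^{\mathcal P}(\psi))=
\begin{cases}
0&\text{if }\ \sum_{H=2}^\infty H^n(\log H)^{-n-1}f(\psi(H))<\infty,\\[1ex]
\infty&\text{if }\ \sum_{H=2}^\infty H^n(\log H)^{-n-1}f(\psi(H))=\infty.
\end{cases}
\]
\end{theorem}

\begin{proof}
Since $\psi$ is decreasing, a dyadic decomposition shows that the series
converges if and only if $\sum_p(p/\log p)^nf(\psi(p))$ does, the sum being
over primes. There are $O((p/\log p)^n)$ polynomials in $\mathcal P_n$ with
$H(P)=p$. This proves the convergence half.

For the divergence half, keep the setup of \S\ref{algebraic}. Let $\cA$ be the
set of primes, and let $S(H)$ consist of the $\ba\in J(H)$ for which
$-a_0,a_1,\dots,a_{n-1}$ are all prime. These vectors are primitive because
$0<a_1<H$. For large $H$ there are $\asymp(H/\log H)^{n-1}$ choices of
$a_1,\dots,a_{n-1}$. For each choice, $\alpha_\ba$ lies in an interval
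$B\subset I$ if and only if $-a_0\in Hu_\bb(B)$. So the prime number theorem
gives (R1), and the Brun--Titchmarsh inequality gives (R2), with
$\sigma(H)=(\log H)^{-n}$.

Choose $\theta>0$ with $2n+1-n/s<\theta<n+1$. Choose $\psi_1\le\psi$ so that
$f(\psi_1(H))=\min\{f(\psi(H)),H^{-\theta}\}$; this minimum is decreasing. The
sum over primes still diverges for $\psi_1$. This is clear if the minimum is
$f(\psi(H))$ for all large $H$. Otherwise, for infinitely many $H$ the primes
in $(H/2,H]$ contribute $\gg H^{n+1-\theta}(\log H)^{-n-1}$, which is
unbounded. Now apply case (ii) of Theorem \ref{T2} to
$\Lambda(\psi_1)\subset K_n^{\mathcal P}(\psi)$.
\end{proof}

\subsection{Dual approximation on manifolds}\label{manifolds}
Let $\mathcal M\subset\R^n$ be a connected analytic submanifold of dimension
$d\ge1$. Suppose that it is non-degenerate, that is, not contained in an affine
hyperplane. With $|\bq|$ the supremum norm, put
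\[
W(\mathcal M;\psi):=\{\mathbf x\in\mathcal M:
|\bq\cdot\mathbf x-p|<|\bq|\psi(|\bq|)\text{ for i.m. }
(p,\bq)\in\Z\times(\Z^n\setminus\{\mathbf 0\})\}.
\]
For decreasing $\psi$, the next statement is contained in
\cite[Theorem 18]{BDV}.

\begin{theorem}\label{T5}
Let $n\ge2$ and $0<s<1$, and let $\psi:\N\to[0,\infty)$ be any function.
Suppose that {\rm(i)} or {\rm(ii)} of Theorem A holds. Then
\[
\cH^{d-1+s}(W(\mathcal M;\psi))=\infty\qquad\text{if}\qquad
\sum_{H=1}^\infty H^n\psi(H)^s=\infty .
\]
\end{theorem}

We first verify the conditions on the curve.

\begin{lemma}\label{section}
Let $1,\varphi_1,\dots,\varphi_n$ be analytic on an open interval and linearly
independent over $\R$. Then there are a compact subinterval $I$ and a box
$U\subset(-1,1)^{n-1}$ for which {\rm(C1)} and {\rm(C2)} hold.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the Zariski closure in $\mathbb P^n(\mathbb C)$ of the curve
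$(1:\varphi_1:\dots:\varphi_n)$. It is irreducible, has positive dimension and
lies in no hyperplane. So a general hyperplane section of $\mathcal X$ spans
that hyperplane \cite[Proposition 18.10]{Harris}. For dimension reasons, no
component of a general section lies in $\{x_0=0\}$. Hence the affine part
$\{x_0=1\}$ of the section already spans. Thus there is a non-zero polynomial
$\Psi(t,\bb)$ such that the hyperplane
\begin{equation}\label{hyp}
b_1x_1+\dots+b_{n-1}x_{n-1}+x_n=tx_0
\end{equation}
is spanned by its affine points on $\mathcal X$ whenever $\Psi(t,\bb)\ne0$.

The vectors $\bb\in\R^{n-1}$ for which $\Psi(\,\cdot\,,\bb)$ is not identically
zero form a dense open set. We claim that (C2) holds for each of them.
Otherwise, $\sum_{i<n}p_i(u_\bb)\varphi_i=0$ for some polynomials $p_i$, not
all zero. This polynomial identity extends to the affine part of $\mathcal X$.
Choose $t$ such that $\Psi(t,\bb)\ne0$ and the $p_i(t)$ are not all zero. The
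affine points of $\mathcal X$ on \eqref{hyp} then lie on the different
hyperplane $\sum_{i<n}p_i(t)x_i=0$. This is a contradiction.

Choose such a vector $\bb$ in $(-1,1)^{n-1}$. The function $u_\bb$ is not
constant, so there is a point $x$ with $u_\bb'(x)\ne0$. Take $U$ and $I$ to be
small neighbourhoods of $\bb$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Consider first a curve $\varphi=(\varphi_1,\dots,\varphi_n)$ in $\mathcal M$ to
which Lemma \ref{section} applies, and take the family $S$ of Lemma
\ref{prim}. For $\ba\in J(H)$, the vector $\bq=(a_1,\dots,a_n)$ has $|\bq|=H$,
and $P_\ba(x)\ll H|x-\alpha_\ba|$ on $I$. So $\varphi$ maps $\Lambda(c\psi)$
into $W(\mathcal M;\psi)$ for a small constant $c>0$. By Corollary \ref{cor},
\begin{equation}\label{curve}
\cH^s\big(\{x:\varphi(x)\in W(\mathcal M;\psi)\}\big)=\infty .
\end{equation}
This proves the theorem when $d=1$.

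Now let $d\ge2$. Let $\mathbf f=(f_1,\dots,f_n)$ be an analytic, bi-Lipschitz
parametrisation of a piece of $\mathcal M$ by a ball about the origin in
$\R^d$. We use Sprind\v zuk's device of fibering by curves. Order the monomials
lexicographically, with the last variable the most significant. The span of
$1,f_1,\dots,f_n$ has a basis whose Taylor series have distinct least
monomials. Let $e$ be an integer that exceeds every exponent in these
monomials, and put $\mathbf c(x):=(x,x^e,\dots,x^{e^{d-1}})$. The basis
functions have distinct finite orders of vanishing along $\mathbf c$. So their
restrictions to $\mathbf c$ are linearly independent.

By continuity, $1$ and the components of
$x\mapsto\mathbf f(\mathbf c(x)+(0,\mathbf v))$ are linearly independent on a
fixed interval about $0$ for all small $\mathbf v\in\R^{d-1}$. So \eqref{curve}
holds for each of these curves. The map
$(x,\mathbf v)\mapsto\mathbf c(x)+(0,\mathbf v)$ is a diffeomorphism. Finally,
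a subset of $\R\times\R^{d-1}$ of finite $\cH^{d-1+s}$--measure meets almost
every line $\R\times\{\mathbf v\}$ in a set of finite $\cH^s$--measure
\cite[Theorem 7.7]{Mat}. The theorem follows.
\end{proof}

\end{document}
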